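\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lo}{\mathrm{lg}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the radial multiplier theorem]
{A short proof of the Heo--Nazarov--Seeger theorem on radial Fourier
multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heo, Nazarov and Seeger characterized the radial Fourier multipliers of
$L^p(\R^d)$ for $d\ge4$ and $1<p<\frac{2d-2}{d+1}$. We prove their theorem,
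in the same range, without density decompositions or atoms. The key step is
a level set inequality for spherical means whose best constant can be
estimated in terms of itself. Their endpoint space-time estimate for the
wave equation follows as well.
\end{abstract}

\maketitle

\section*{Introduction}

Given a function $m$ on $\R^d$, let $T_m$ be the operator with
$\wh{T_mf}=m\wh f$. If $T_m$ is bounded on $L^p$, then in particular it is
bounded on the dilates of a single Schwartz function. For radial $m$ this
weak-looking condition can be sufficient. Garrig\'os and Seeger \cite{GS}
showed that it implies boundedness on the radial functions in $L^p$ when
$1<p<\frac{2d}{d+1}$. Heo, Nazarov and Seeger \cite{HNS} then showed that it
implies boundedness on all of $L^p$ when $d\ge4$ and
$1<p<\frac{2d-2}{d+1}$.

Their proof rests on two constructions. To treat one frequency scale, they
decompose a discrete family of spheres according to density, and play an
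$L^2$ bound for each piece against the size of its support. To combine the
scales, they use an atomic decomposition built from Peetre's square function
and Whitney cubes. Both parts have since been streamlined. In \cite{HNS2}
the second part is made independent of the proof of the first, and Lee,
Rogers and Seeger \cite[Theorem 4.2]{LRS} formulate it as a general theorem.
Kim \cite{Kim}, who treats quasiradial multipliers, uses that theorem
together with a dyadic density decomposition at a single threshold. See also
the lecture notes \cite{Se}. To our knowledge, the existing proofs all rely
on some form of both constructions. The proof given here uses neither.

\section{Statement of results}\label{statement}

Throughout the paper $d\ge4$, and
\[
a=\frac{d-1}2,\qquad p_d=\frac{2d-2}{d+1},\qquad
q_d=p_d'=\frac{2d-2}{d-3}=2+\frac2{a-1}.
\]
Note that $a>1$ and $aq_d>d$.

\begin{theorem}[{\cite[Theorem 1.1]{HNS}}]\label{mainthm}
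Let $1<p<p_d$ and let $\eta$ be any nonzero Schwartz function. For all
measurable radial functions $m$,
\begin{equation}\label{equiv}
\|T_m\|_{L^p\to L^p}\asymp\sup_{t>0}\,t^{d/p}\|T_m[\eta(t\cdot)]\|_p,
\end{equation}
with constants depending only on $d$, $p$ and $\eta$.
\end{theorem}

Here $\|T_mf\|_p$ is understood to be infinite unless $m\wh f$ is the
Fourier transform of an $L^p$ function. We do not assume that $m$ is
bounded. With one more kernel computation, the argument also gives the
second theorem of \cite{HNS}.

\begin{theorem}[{\cite[Theorem 1.2]{HNS}}]\label{wavethm}
Let $q_d<q<\infty$ and $\alpha=a-d/q$. Uniformly in $\tau>0$,
\[
\frac1{2\tau}\int_{-\tau}^{\tau}\|e^{it\sqrt{-\Delta}}f\|_q^q\,dt
\ls\|(I-\tau^2\Delta)^{\alpha/2}f\|_q^q .
\]
\end{theorem}

We work with the dual exponent $q=p'$. Instead of an arbitrary family of
spheres, we then have to study the spheres on which a given bounded function
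$f$ has a large mean. \emph{Such a family need not be decomposed, because
its density is controlled by the inequality that we are trying to prove.}
Indeed, the means over spheres contained in a set $V$ do not change when $f$
is replaced by $f\one_V$. The best constant in the inequality therefore
reappears in its own upper bound, with a small factor, and can be absorbed.
This observation is the new ingredient. Working with $q>2$ also lets us
combine the scales by a pointwise estimate for the sharp maximal function.

Several other ideas are borrowed. From \cite{HNS} we take the smoothed
spherical measures, the bound for their scalar products, the separate
treatment of close and distant radii, the splitting of kernels into short
and long range parts, and the change of test function. Lemma \ref{osc}
adapts to the dual side the interpolation argument of
\cite[Proposition 3.1]{HNS2}. Estimating a level set by duality and scalar
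products is the Hal\'asz--Montgomery method \cite{Mo}. The sharp function
was used to sum dyadic pieces in endpoint problems in \cite{RS} and
\cite{PRS}, among other places. No result of these papers is assumed below.

We do not enlarge the range of $p$; for $d=4$ and multipliers compactly
supported away from the origin, a larger range is due to Cladek \cite{Cl}.
Nor do we discuss the Hardy, Lorentz and Triebel--Lizorkin space variants in
\cite{HNS}.

\medskip
\noindent{\it Structure of the paper.}
The level set inequality is proved in \S\ref{mainsect}, using an $L^2$ bound
established in \S\ref{L2sect}. In \S\ref{oscsect} we deduce an estimate for
mean oscillations, and in \S\ref{sharpsect} we use it to sum over scales.
Theorem \ref{mainthm} follows in \S\ref{concl} and Theorem \ref{wavethm} in
\S\ref{wavesect}.

\medskip
\noindent{\it Notation and standard facts.}
The constants in $\ls$ and $\asymp$ may depend on $d$, the exponents and the
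fixed auxiliary functions. We put $\wh f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$,
write $|V|$ for Lebesgue measure, and let $M$ be the Hardy--Littlewood
maximal operator. The rotation invariant \emph{probability} measure on
$\{|x|=r\}$ is denoted by $\sigma_r$. Besides the theorems of Plancherel,
Hausdorff--Young, Riesz--Thorin and Hardy--Littlewood, we use three
classical facts.

(a) {\it Stationary phase} \cite[Theorem 1.2.1]{So}. One has
$\wh{\sigma_1}(\xi)=\sum_\pm\gamma_\pm(|\xi|)e^{\pm i|\xi|}$ with
$|\gamma_\pm^{(j)}(u)|\le C_j(1+u)^{-a-j}$. For Theorem \ref{mainthm} we
need only the consequence
\begin{equation}\label{decay}
|\wh{\sigma_r}(\xi)|\ls(1+r|\xi|)^{-a}.
\end{equation}

(b) {\it Marcinkiewicz interpolation}
\cite[Theorems 1.3.2 and 1.4.19]{Gr}. Let $1<q_0<q<\infty$. A sublinear
operator $U$ with $L^{q_0}\to L^{q_0}$ norm $N_0$ and
$L^\infty\to L^\infty$ norm $N_\infty$ has $L^q\to L^q$ norm
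$\ls N_0^{q_0/q}N_\infty^{1-q_0/q}$. If $U$ is linear, it suffices at $q_0$
that $\{|U\one_V|>\lambda\}$ have measure at most $(N_0/\lambda)^{q_0}|V|$
for all $\lambda>0$ and all sets $V$ of finite measure.

(c) {\it The Fefferman--Stein inequality} \cite[Theorem 5]{FS}. Let
$h^\#(x)$ be the supremum of $|Q|^{-1}\int_Q|h-h_Q|$ over cubes $Q\ni x$,
where $h_Q$ is the mean of $h$ on $Q$. If $h\in L^2$ and $2\le q<\infty$,
then $\|h\|_q\ls\|h^\#\|_q$.

\section{The level set inequality}\label{mainsect}

Choose a nonzero radial function $\phi\ge0$ in $C_c^\infty$, supported in
$\{|x|\le1/2\}$. Then $\wh\phi(\xi)=\int\phi(x)\cos(x\cdot\xi)\,dx>0$ for
$|\xi|\le2$. Let $\psi=c\Delta^d\phi$, with $c>0$ chosen so that
$\|\psi\|_1=1$. The function $\wh\psi$ is real and radial, vanishes to order
$2d$ at the origin, and has no other zero in $\{|\xi|\le2\}$.

On $X=\R^d\times(0,\infty)$ we use the measure $d\mu=r^{d-1}dy\,dr$. For
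$z=(y,r)\in X$ put $F_z=(\sigma_r*\psi)(\cdot-y)$ and
\[
Af(z)=A_rf(y)=\sigma_r*\psi*f(y)=\int fF_z\,dx .
\]
The function $F_z$ is supported in the shell
\[
S_z=\{x:\ \bigl||x-y|-r\bigr|\le1\}.
\]
Clearly $\|Af\|_\infty\le\|f\|_\infty$. By \eqref{decay} and the vanishing
of $\wh\psi$ at the origin,
\begin{equation}\label{energy}
\|A_r\|_{L^2\to L^2}=\|\wh{\sigma_r}\wh\psi\|_\infty\ls(1+r)^{-a}.
\end{equation}

\begin{proposition}\label{main}
If $f\in L^2$ and $\|f\|_\infty\le1$, then for all $\lambda>0$
\[
\mu\{z:|Af(z)|>\lambda\}\ls\lambda^{-q_d}\|f\|_2^2 .
\]
\end{proposition}

Applying this to characteristic functions and using (b), we obtain the dual
form of the main inequality of \cite[\S3]{HNS}.

\begin{corollary}\label{mainlq}
For $q_d<q<\infty$ we have $\|Af\|_{L^q(\mu)}\ls\|f\|_q$.
\end{corollary}

The proposition depends on the following $L^2$ bound, whose proof is
postponed to \S\ref{L2sect}.

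\begin{lemma}\label{L2lemma}
Let $L\ge4$ and $D\ge0$. Suppose that $E\subset\R^d\times(L,\infty)$ has
finite $\mu$-measure and that
\begin{equation}\label{packing}
\mu\{z\in E:S_z\subset V\}\le D|V|\quad\text{for all compact }V\subset\R^d.
\end{equation}
Then, for every measurable $g$ with $|g|\le\one_E$,
\[
\Big\|\int g(z)F_z\,d\mu(z)\Big\|_2^2\ls(L+DL^{1-a})\,\mu(E).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{main}]
Since $|Af|\le1$, we may assume $\lambda<1$. Fix $\lambda$ and $R<\infty$,
and let $D$ be the smallest constant such that
\begin{equation}\label{best}
\mu\{(y,r):r\le R,\ |A_rf(y)|>\lambda\}\le D\|f\|_2^2
\end{equation}
for \emph{all} $f\in L^2$ with $\|f\|_\infty\le1$. For every $L>0$,
Chebyshev's inequality and \eqref{energy} give
\begin{equation}\label{trivial}
\begin{split}
\mu\{(y,r):r\le L,\ |A_rf(y)|>\lambda\}
&\le\lambda^{-2}\int_0^L\|A_rf\|_2^2\,r^{d-1}dr\\
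&\ls\lambda^{-2}L\|f\|_2^2 .
\end{split}
\end{equation}
Taking $L=R$ shows that $D$ is finite.

Now fix $f$ as above and $L\ge4$, and let
\[
E=\{(y,r):L<r\le R,\ |A_rf(y)|>\lambda\}.
\]
This set has finite measure. If $S_z\subset V$, then
$Af(z)=A[f\one_V](z)$. Hence \eqref{best}, applied to $f\one_V$, shows that
$E$ satisfies \eqref{packing} with the same constant $D$. Let
$g=\overline{Af}/|Af|$ on $E$ and $g=0$ elsewhere. By the Cauchy--Schwarz
inequality and Lemma \ref{L2lemma},
\begin{align*}
\lambda\mu(E)\le\int g\,Af\,d\mu
&=\int f(x)\int g(z)F_z(x)\,d\mu(z)\,dx\\
&\ls\|f\|_2\,\bigl((L+DL^{1-a})\mu(E)\bigr)^{1/2}.
\end{align*}
Thus $\mu(E)\ls\lambda^{-2}(L+DL^{1-a})\|f\|_2^2$. We add \eqref{trivial}
and use the minimality of $D$ to get
\[
D\le C_0\lambda^{-2}L+C_0\lambda^{-2}L^{1-a}D,
\]
where $C_0$ does not depend on $\lambda$, $L$ or $R$. Take
$L=C_1\lambda^{-2/(a-1)}$, with $C_1\ge4$ so large that
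$C_0C_1^{1-a}\le1/2$. The last term is then at most $D/2$, and so
\[
D\le2C_0C_1\lambda^{-2-2/(a-1)}=2C_0C_1\lambda^{-q_d}.
\]
Let $R\to\infty$ to finish the proof.
\end{proof}

\section{Proof of Lemma \ref{L2lemma}}\label{L2sect}

Put $G_r=r^{d-1}A_r[g(\cdot,r)]$. Then $\int gF_z\,d\mu=\int G_r\,dr$, and
both integrals converge absolutely in $L^2$ because
$\|F_z\|_2\le\|\psi\|_2$. We have to estimate
$\iint\inn{G_r}{G_{r'}}\,dr\,dr'$.

\medskip
\noindent{\bf Close radii.}
By \eqref{energy}, $\|G_r\|_2^2\ls r^{d-1}\|g(\cdot,r)\|_2^2$. Therefore
\[
\iint_{|r-r'|\le L}|\inn{G_r}{G_{r'}}|\,dr\,dr'
\le2L\int\|G_r\|_2^2\,dr\ls L\,\mu(E).
\]

\medskip
\noindent{\bf Distant radii.}
By symmetry it remains to show that, for each $z=(y,r)\in E$,
\begin{equation}\label{far}
\int_{\{z'=(y',r')\in E:\ r'<r-L\}}|\inn{F_z}{F_{z'}}|\,d\mu(z')
\ls DL^{1-a}.
\end{equation}
Write $s=|y-y'|$. By Plancherel's theorem, $\inn{F_z}{F_{z'}}$ is a constant
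times the integral of $e^{i(y'-y)\cdot\xi}$ against the radial function
$\wh{\sigma_r}\wh{\sigma_{r'}}\wh\psi^2$. For $s>0$ we may replace the
exponential by its average over rotations, which is $\wh{\sigma_s}(\xi)$.
Using \eqref{decay} three times, we find
\begin{equation}\label{scalar}
|\inn{F_z}{F_{z'}}|\ls(rr's)^{-a}\int|\xi|^{-3a}\wh\psi(\xi)^2\,d\xi
\ls(rr's)^{-a}.
\end{equation}

Only those $z'$ for which $S_{z'}$ meets $S_z$ contribute to \eqref{far}.
For such $z'$ let
\[
\delta=\min(s,r'),\qquad b=\max(s,r').
\]
The points of the sphere $\{|x-y'|=r'\}$ lie at distance between $b-\delta$
and $b+\delta$ from $y$. Hence $\bigl||x-y|-b\bigr|\le\delta+1$ on $S_{z'}$.
Evaluating at a point of $S_z\cap S_{z'}$ gives $|r-b|\le\delta+2$. In
particular $r\le s+r'+2$, so that $s>L-2\ge L/2$. Since also $L<r'<r$, we
have
\[
2\le L/2<\delta<r\qquad\text{and}\qquad r\le b+\delta+2\le3b.
\]
As $r's=b\delta$ and $2\delta+3\le4\delta$, we conclude from this and
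\eqref{scalar} that
\begin{equation}\label{twofacts}
|\inn{F_z}{F_{z'}}|\ls r^{-(d-1)}\delta^{-a},\qquad
S_{z'}\subset\{x:\bigl||x-y|-r\bigr|\le4\delta\}.
\end{equation}

Let $\rho=2^jL$ with $j\ge0$, and consider the contributing $z'$ with
$\rho/2<\delta\le\rho$. There are none unless $\rho<2r$. By
\eqref{twofacts} their shells all lie in one annulus of volume
$O(\rho r^{d-1})$, so by \eqref{packing} they form a set of $\mu$-measure
$O(D\rho r^{d-1})$. Their contribution to \eqref{far} is therefore
$O(D\rho^{1-a})$. Since $a>1$, summing over $j$ proves \eqref{far}. \qed

\section{A version of Corollary \ref{mainlq} for mean oscillations}
\label{oscsect}

The mean oscillation of $h$ on the ball $B=B(x,\rho)$ will be measured by
\[
\omega_\rho h(x)=\frac1{|B|^2}\int_B\int_B|h(u)-h(v)|\,du\,dv .
\]
The operator $\omega_\rho$ is sublinear, and
$\|\omega_\rho h\|_q\le2\|h\|_q$ for $q\ge1$. Moreover,
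\begin{equation}\label{oscbasic}
\omega_\rho h(x)\le2\rho\|\nabla h\|_\infty,\qquad
\omega_\rho h(x)\le2\Big(\frac1{|B|}\int_B|h|^2\Big)^{1/2}.
\end{equation}
For $(x,r)\in X$ define
\[
W_\rho f(x,r)=\one_{\{r+1>\rho\}}\,\omega_\rho[A_rf](x).
\]

\begin{lemma}\label{osc}
For $q_d<q<\infty$ there is $\eps>0$ such that, for all $\rho>0$,
\[
\|W_\rho f\|_{L^q(\mu)}\ls\min(\rho,\rho^{-1})^{\eps}\,\|f\|_q .
\]
\end{lemma}

\begin{proof}
Pick $q_0\in(q_d,q)$. Corollary \ref{mainlq} gives
$\|W_\rho f\|_{L^{q_0}(\mu)}\ls\|f\|_{q_0}$, uniformly in $\rho$. By (b) it
is enough to show that $W_\rho f\ls\min(\rho,\rho^{-1})$ when
$\|f\|_\infty\le1$.

For $\rho\le1$ this follows from \eqref{oscbasic}, because
$\|\nabla A_rf\|_\infty\le\|\nabla\psi\|_1$. Let $1<\rho<r+1$. On
$B(x,\rho)$ we have $A_rf=A_r[f\one_V]$, where
$V=\{v:\bigl||v-x|-r\bigr|\le2\rho\}$. Since $|V|\ls\rho(1+r)^{d-1}$, we see
from \eqref{energy} that $\int_{B(x,\rho)}|A_rf|^2\ls\rho$. Now
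\eqref{oscbasic} gives $W_\rho f(x,r)\ls\rho^{-a}\le\rho^{-1}$.
\end{proof}

\section{The sharp function and summation over scales}\label{sharpsect}

Let $K=\kappa(|\cdot|)$ be a radial function in $L^p$ for some $1<p\le2$,
and let $c_d$ be the area of the unit sphere. For Schwartz functions $f$,
polar coordinates give
\begin{equation}\label{polar}
K*\psi*f(x)=c_d\int_0^\infty\kappa(r)A_rf(x)\,r^{d-1}dr .
\end{equation}
Likewise, by \eqref{energy},
\begin{equation}\label{FTbound}
\|\wh K\wh\psi\|_\infty\ls\int_0^\infty|\kappa(r)|(1+r)^{-a}r^{d-1}dr .
\end{equation}
(This is immediate for compactly supported $K$, and follows in general by
truncation and the Hausdorff--Young inequality.)

Fix a radial $\chi\in C_c^\infty$, supported in $\{1/2\le|\xi|\le2\}$, with
$\sum_{k\in\Z}\chi(2^k\xi)=1$ for $\xi\ne0$. Put
$\varphi=\chi/\wh\psi^{\,2}\in C_c^\infty(\R^d\setminus\{0\})$. With a
radial multiplier $m$ we associate the kernels and the number
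\begin{equation}\label{Kk}
\begin{gathered}
K_k=\cF^{-1}[\varphi\,m(2^{-k}\cdot)]=\kappa_k(|\cdot|),\qquad k\in\Z,\\
\beta(m)=\sup_k\int_0^\infty|\kappa_k(r)|(1+r)^{-a}r^{d-1}dr .
\end{gathered}
\end{equation}
Both theorems will follow from the next statement by H\"older's inequality.

\begin{proposition}\label{scales}
Let $q_d<q<\infty$ and $\wh f\in C_c^\infty(\R^d\setminus\{0\})$. There are
functions $w_{k,\ell}\ge0$ on $X$, $k,\ell\in\Z$, depending only on $f$,
such that
\begin{equation}\label{wbound}
\sum_\ell\Big(\sum_k\|w_{k,\ell}\|_{L^q(\mu)}^q\Big)^{1/q}\ls\|f\|_q
\end{equation}
and such that, for every bounded radial $m$,
\begin{equation}\label{Tbound}
\|T_mf\|_q\ls\beta(m)\|f\|_q
+\sum_\ell\Big(\sum_k\|I_{k,\ell}\|_q^q\Big)^{1/q},
\end{equation}
where $I_{k,\ell}(x)=\int_0^\infty|\kappa_k(r)|\,w_{k,\ell}(x,r)\,r^{d-1}dr$.
\end{proposition}

\begin{proof}
Write $h^{(k)}=2^{-kd}h(2^{-k}\cdot)$ and $f_k=\psi^{(k)}*f$. We have
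\begin{equation}\label{LP}
\sup_\xi\sum_k|\wh\psi(2^k\xi)|\ls1,\qquad
\Big(\sum_k\|f_k\|_q^q\Big)^{1/q}\ls\|f\|_q .
\end{equation}
The first bound holds because $\wh\psi$ is a Schwartz function vanishing at
$0$. The second follows by interpolation between the exponent $2$, where it
is a consequence of the first, and the exponent $\infty$, where it is
trivial. Define
\[
w_{k,\ell}(x,r)=W_{2^\ell}[f_k(2^k\cdot)](2^{-k}x,r).
\]
By Lemma \ref{osc} and a change of variables,
$\|w_{k,\ell}\|_{L^q(\mu)}\ls2^{-\eps|\ell|}\|f_k\|_q$. Together with
\eqref{LP} this gives \eqref{wbound}.

Since $\chi(2^k\xi)m(\xi)=(\wh{K_k}\wh\psi^{\,2})(2^k\xi)$, there is a
finite set $J\subset\Z$ with
\[
T_mf=\sum_{k\in J}(K_k*\psi*\psi)^{(k)}*f .
\]
Let $K^{\sh}_{k,\ell}$ and $K^{\lo}_{k,\ell}$ be the parts of $K_k$ on
$\{|x|+1\le2^\ell\}$ and $\{|x|+1>2^\ell\}$, respectively. Note that
$K^{\sh}_{k,\ell}=0$ a.e.\ when $\ell\le0$. To estimate the oscillation of
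$T_mf$ on balls of radius $2^n$, $n\in\Z$, we split $K_k$ with $\ell=n-k$:
\[
T_mf=H_n*f+\sum_{k\in J}h_{k,n-k},
\]
where
\[
H_n=\sum_{k\in J}(K^{\sh}_{k,n-k}*\psi*\psi)^{(k)},\qquad
h_{k,\ell}=(K^{\lo}_{k,\ell}*\psi)^{(k)}*f_k .
\]

The kernel $H_n$ is supported in $\{|x|\le2^{n+1}\}$, and
$\|\wh{H_n}\|_\infty\ls\beta(m)$ by \eqref{FTbound} and \eqref{LP}. On
$B(x,2^n)$ we have $H_n*f=H_n*[f\one_{B(x,2^{n+2})}]$. Thus
\eqref{oscbasic} and Plancherel's theorem yield
\[
\omega_{2^n}[H_n*f](x)\ls\beta(m)\bigl(M(|f|^2)(x)\bigr)^{1/2}.
\]
For the other terms, rescaling and \eqref{polar} give
\[
\omega_{2^{k+\ell}}h_{k,\ell}(x)
=\omega_{2^\ell}\bigl[K^{\lo}_{k,\ell}*\psi*(f_k(2^k\cdot))\bigr](2^{-k}x)
\le c_d\,I_{k,\ell}(x).
\]
Every cube containing $x$ lies in a ball $B(x,2^n)$ of comparable volume, so
$h^\#\ls\sup_n\omega_{2^n}h$. Also
$\sum_kI_{k,n-k}\le\sum_\ell\sup_kI_{k,\ell}$ for each $n$. Consequently
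\[
(T_mf)^\#\ls\beta(m)\bigl(M(|f|^2)\bigr)^{1/2}
+\sum_\ell\Big(\sum_kI_{k,\ell}^q\Big)^{1/q}.
\]
We take $L^q$ norms. As $T_mf\in L^2$ and $M$ is bounded on $L^{q/2}$,
inequality \eqref{Tbound} follows from (c).
\end{proof}

\section{Conclusion of the proof of Theorem \ref{mainthm}}\label{concl}

Denote the right side of \eqref{equiv} by $\Gamma$. It is obvious that
$\Gamma\le\|\eta\|_p\|T_m\|_{L^p\to L^p}$. For the converse assume
$\Gamma<\infty$, and let $q=p'$, so that $q_d<q<\infty$. By scaling,
\[
\Gamma=\sup_{t>0}\|\cF^{-1}[m(t\cdot)\wh\eta]\|_p .
\]

We first pass from $\wh\eta$ to $\varphi$. If $\Lambda$ is a positive
multiple of a rotation then, since $m$ is radial,
$\|\cF^{-1}[m(t\cdot)\wh\eta(\Lambda\cdot)]\|_p\le C_\Lambda\Gamma$ for all
$t>0$. These maps act transitively on $\R^d\setminus\{0\}$. By compactness
there are finitely many of them, $\Lambda_i$, such that
$\Phi=\sum_i|\wh\eta(\Lambda_i\cdot)|^2$ is positive on the support of
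$\varphi$. Then
\[
\varphi=\sum_i\varphi_i\,\wh\eta(\Lambda_i\cdot),\qquad
\varphi_i=\varphi\,\overline{\wh\eta(\Lambda_i\cdot)}/\Phi\in C_c^\infty .
\]
Since $\cF^{-1}\varphi_i\in L^1$, the kernels in \eqref{Kk} satisfy
\[
\sup_k\|K_k\|_p\ls\Gamma .
\]

Because $aq>d$, the function $(1+r)^{-a}$ belongs to $L^q(r^{d-1}dr)$.
Hence $\beta(m)\ls\Gamma$ by H\"older's inequality. By \eqref{FTbound} the
functions $\chi\,m(2^{-k}\cdot)=\wh{K_k}\wh\psi^{\,2}$ are uniformly
bounded, so $m$ is bounded and Proposition \ref{scales} applies. H\"older's
inequality in $r$ also gives
\[
\|I_{k,\ell}\|_q\ls\|K_k\|_p\|w_{k,\ell}\|_{L^q(\mu)}
\ls\Gamma\,\|w_{k,\ell}\|_{L^q(\mu)} .
\]
From \eqref{Tbound} and \eqref{wbound} we obtain
$\|T_mf\|_q\ls\Gamma\|f\|_q$ whenever
$\wh f\in C_c^\infty(\R^d\setminus\{0\})$. Such functions are dense in
$L^2\cap L^q$, and $T_m$ is its own transpose because $m$ is even. By
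duality, $\|T_m\|_{L^p\to L^p}\ls\Gamma$. \qed

\section{Application to the wave equation}\label{wavesect}

We prove Theorem \ref{wavethm}. A dilation reduces it to $\tau=1$. Put
$m_t(\xi)=e^{it|\xi|}(1+|\xi|^2)^{-\alpha/2}$, and note that $\alpha>0$. By
density it suffices to show that
\begin{equation}\label{wavegoal}
\int_{-1}^1\|T_{m_t}f\|_q^q\,dt\ls\|f\|_q^q
\qquad\text{for }\wh f\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}

Let $|t|\le1$, let $\kappa_{k,t}$ be associated with $m_t$ as in \eqref{Kk},
and write $\nu=2^{-k}$. Then
\[
\kappa_{k,t}(r)=(2\pi)^{-d}\int\varphi(\xi)(1+\nu^2|\xi|^2)^{-\alpha/2}
e^{i\nu t|\xi|}\,\wh{\sigma_1}(r\xi)\,d\xi .
\]
Insert the expansion (a). The phases are $(\nu t\pm r)|\xi|$. The amplitudes
are supported in $\{1/2\le|\xi|\le2\}$, and they and their derivatives are
$O((1+\nu)^{-\alpha}(1+r)^{-a})$. Integration by parts in $|\xi|$ gives, for
every $N$,
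\[
|\kappa_{k,t}(r)|\le C_N(1+\nu)^{-\alpha}(1+r)^{-a}\,\theta^{-N},\qquad
\theta=1+\bigl|r-\nu|t|\bigr| .
\]
In particular $\beta(m_t)\ls1$. Since $a-(d-1)/q=\alpha+1/q$ and
$1+r\le(1+\nu)\theta$, we also get
\[
|\kappa_{k,t}(r)|\,r^{d-1}\ls(1+\nu)^{1/q}\,\theta^{-2}\,r^{(d-1)/q}.
\]
Now $\int_0^\infty\theta^{-2}dr\ls1$ and
$(1+\nu)\int_{-1}^1\theta^{-2}dt\ls1$. For any function $w\ge0$, H\"older's
inequality therefore yields
\begin{align*}
\int_{-1}^1\Big(\int_0^\infty|\kappa_{k,t}(r)|\,w(r)\,r^{d-1}dr\Big)^qdt
&\ls\int_{-1}^1\int_0^\infty(1+\nu)\,\theta^{-2}w(r)^q\,r^{d-1}dr\,dt\\
&\ls\int_0^\infty w(r)^q\,r^{d-1}dr .
\end{align*}
Apply \eqref{Tbound} to each $m_t$ and take the $L^q$ norm over
$t\in[-1,1]$, using the triangle inequality for the sum in $\ell$. The
functions $w_{k,\ell}$ do not depend on $t$, so we may use the last estimate
with $w=w_{k,\ell}(x,\cdot)$. Then \eqref{wbound} gives \eqref{wavegoal}.
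\qed

\end{document}
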